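\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\assump}[2]{\par\medskip\noindent\textbf{Assumption #1.} \emph{#2}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\soo}{\mathrm{soo}}
\newcommand{\iv}{\mathrm{iv}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\bias}{\mathrm{Bias}}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\spn}{span}

\title{Sharp Bias Bounds for Proximal Inference\\ Under Imperfect Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proximal causal inference rests on assumptions about two proxies that will rarely be exactly true. Huang and McCartan derived the resulting bias in a linear model with a scalar confounder and scalar proxies, and asked how much survives nonparametrically. We give a bias decomposition that needs no linearity, dimension restriction or completeness, and we turn it into a bound that cannot be improved. For a confounder of dimension $d$, a violation of the outcome proxy assumption is amplified by at most the reciprocal of the $d$-th canonical correlation among the observed variables. Completeness cannot replace the limit on dimension: with continuous proxies, arbitrarily small violations leave only the no-assumption bounds. In the linear model we find the exact identified set for every observed covariance matrix, and show that the proximal robustness value is a squared canonical correlation.
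\end{abstract}

\noindent\textbf{\textit{Keywords}}\quad sensitivity analysis $\bullet$ proximal inference $\bullet$ instrumental variables

\section{Introduction}

An observational estimate of a causal effect is only as credible as its identifying assumptions. Selection on observables (SOO) rules out unmeasured confounding. Instrumental variables (IV) permit it, provided that the instrument is exogenous and excluded from the outcome. Proximal inference \citep{miao2018,cui2024} asks instead for two proxies of the confounder that satisfy certain conditional independences and a completeness condition. Whichever strategy is used, researchers need to know how far the estimate can move when its assumptions are slightly wrong.

For SOO this is well understood, in linear models \citep{ch2020} and nonparametrically \citep{chern2024}. There are related results for IV \citep{fz2022,ch2025,yen2026}. Less is known for proximal inference. \citet{cobzaru2024} compute the bias in linear structural models in which completeness or relevance fails. \citet{ghassami2023} give bounds without completeness, but keep exact conditional independences and bridge functions. \citet{yu2025} allow some of many proxies to be invalid if others are exactly valid. \citet{duarte2026} computes sensitivity curves for general discrete models by polynomial programming.

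The closest work is \citet{hm2025}. They let all the proxy independences fail at once and obtain exact bias formulas, which show that outcome confounding amplifies violations. They also define robustness values for the three strategies, computed by numerical optimization for IV and proximal inference. Their model is linear once covariates are removed, and its confounder and proxies are scalars. They leave the nonparametric case open.

This paper makes two contributions. First, Section~\ref{sec:bias} settles the nonparametric question for discrete treatments with arbitrary effect heterogeneity, and for general treatments with a constant effect. Theorem~\ref{thm:prox} contains the proximal formula of \citet{hm2025} as a special case and bounds the bias through one measure of violation per assumption. If the confounder takes at most $d+1$ values, the bound implies
\begin{equation}\label{eq:headline}
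|\bias|\le \|a\|\,S\,\sqrt{1-\bigl(1-\nu^2/\sigma_d^2\bigr)(1-e^2)}\qquad\text{for }\nu<\sigma_d .
\end{equation}
Here $\nu$ and $e$ are partial correlations that measure the failure of the two proxy assumptions, $\|a\|$ and $\sigma_d$ are observable, and $S$ is a residual standard deviation of the potential outcome. Theorem~\ref{thm:sharp} shows that the bounds are best possible. One might hope to assume completeness in place of a limit on dimension. Theorem~\ref{thm:impossible} shows that this is impossible.

Second, Section~\ref{sec:compare} solves the linear problem exactly, with any equal number of treatment and outcome proxies. We find the identified set for every observed covariance matrix, and we give robustness values in closed form.

\subsection{Running example: Surveillance and protest}

\citet{hm2025} reanalyze the study by \citet{hk2022} of state surveillance and protest in Communist Poland. The number of priests who collaborated with the secret police serves as instrument and treatment proxy, and former Russian occupation serves as outcome proxy. For individual protest, their SOO, IV and proximal estimates are $-0.296$, $-0.805$ and $-0.627$, with robustness values $0.331$, $0.0173$ and $0.011$. We return to these figures in Section~\ref{sec:example}.

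\section{Setup and Background}

We observe an outcome $Y=Y(Z)$, a treatment $Z$, an instrument or treatment proxy $W_Z$, and an outcome proxy $W_Y$. The confounder $U$ is unobserved. Write $T=(Z,W_Z)$. Outcomes and weights are square integrable, with $\ip{x}{y}=\E[xy]$ and $\|x\|^2=\E[x^2]$. All results concern population quantities.

Unless stated otherwise, each result has two readings. In the \emph{nonparametric} reading, $L(A)$ is the space of square-integrable functions of $A$. In the \emph{linear} reading, it is the space of affine functions of the vector $A$. Covariates are conditioned on in the first reading and partialled out in the second. Let $P_A$ be the projection onto $L(A)$, and put $x^{\perp A}=x-P_Ax$ and $R^2_{x\sim B\mid C}=1-\|x^{\perp B,C}\|^2/\|x^{\perp C}\|^2$, which is zero if $x^{\perp C}=0$. The \emph{dimension} of $U$ is $\dim L(U)-1$. This is the number of components in the linear reading, and one less than the number of values in the nonparametric reading.

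We measure dependence by conditional maximal correlation \citep{renyi1959,ylc2016}:
\[
\mc(A,B\mid C)=\sup\{\ip{x}{y}: x\in L(A,C),\ y\in L(B,C),\ x,y\perp L(C),\ \|x\|,\|y\|\le1\}.
\]
Nonparametrically, it vanishes exactly when $A$ and $B$ are independent given $C$. Linearly, it is the largest partial canonical correlation.

We consider two targets, each attached to a potential outcome $Y^*$.
\begin{itemize}
\item[(D)] The treatment is discrete, $Y^*=Y(z)$, and the target is $\E[Y(z)]$. The reading is nonparametric. Average effects are differences of such targets.
\item[(C)] The treatment is real-valued, $Y(z)=Y^*+\tau z$, and the target is $\tau$.
\end{itemize}
The model of \citet{hm2025} is the case of (C) with scalar variables, independent errors, and
\begin{equation}\label{eq:hm}
\begin{aligned}
Y&=\beta_uU+\beta_{w_y}W_Y+\beta_{w_z}W_Z+\tau Z+\varepsilon_y, &
W_Z&=\varphi_uU+\varphi_{w_y}W_Y+\varepsilon_{w_z},\\
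Z&=\gamma_uU+\gamma_{w_y}W_Y+\gamma_{w_z}W_Z+\varepsilon_z, &
W_Y&=\alpha_uU+\varepsilon_{w_y}.
\end{aligned}
\end{equation}

\subsection{Instrumental variables}

An \emph{IV weight} is any $a\in L(W_Z,W_Y)$ with $a\perp L(W_Y)$ and $\E[aZ]=1$. It defines the estimand $\tau_\iv=\E[aY]$. The identifying assumptions are as follows.
\assump{IV-EXOG}{$\psi:=\mc(W_Z,U\mid W_Y)$ is zero.}
\assump{IV-EXCL}{$e_\iv^2:=R^2_{Y^*\sim W_Z\mid W_Y,U}$ is zero.}

\subsection{Proximal inference}

Under (D), let $q$ be a treatment bridge, that is, a solution of $\E[1\{Z=z\}q(W_Z)\mid W_Y]=1$. The proximal estimand is $\E[1\{Z=z\}q(W_Z)Y]$, which equals the proximal g-formula when an outcome bridge also exists \citep{cui2024}. Put $a=1\{Z=z\}q(W_Z)-1$.

Under (C), the estimand is $\tau_\prox=\E[aY]$, for an $a\in L(T)$ with $a\perp L(W_Y)$ and $\E[aZ]=1$. Proximal two-stage least squares has this form. In both cases we call $a$ a \emph{proximal weight}, and
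\begin{equation}\label{eq:weight}
a\in L(T),\qquad a\perp L(W_Y),\qquad \bias=\ip{a}{Y^*}.
\end{equation}
The proxy assumptions are as follows.
\assump{PROX-Y}{$\nu:=\mc(W_Y,T\mid U)$ is zero.}
\assump{PROX-Z}{$e^2:=R^2_{Y^*\sim T\mid W_Y,U}$ is zero.}

We impose none of these four assumptions. The parameter $e$ covers both a direct effect of $W_Z$ and any confounding that remains after adjusting for $U$. The analyst may therefore take $U$ to be a low-dimensional summary and charge what it omits to $\nu$ and $e$.

\medskip\noindent\emph{Remark.} In the linear reading of \eqref{eq:hm}, $1-\nu^2=(1-R^2_{W_Z\sim W_Y\mid U})(1-R^2_{Z\sim W_Y\mid W_Z,U})$, so $\nu$ combines the two outcome proxy parameters of \citet{hm2025}. Their exclusion parameter is $\tilde e^2=R^2_{Y\sim W_Z\mid Z,W_Y,U}$. It satisfies
\[
\frac{\tilde e^2}{1-\tilde e^2}=\frac{\beta_{w_z}^2\var(W_Z^{\perp Z,W_Y,U})}{\var(\varepsilon_y)}=\frac{e^2}{1-e^2}\,\bigl(1-R^2_{W_Z\sim Z\mid W_Y,U}\bigr).
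\]
Thus $\tilde e$ can be small merely because $W_Z$ and $Z$ are nearly collinear given $U$. They must cap treatment confounding to keep their robustness values from collapsing. With $e$, no cap is needed.

\section{Bias decompositions}\label{sec:bias}

Let $G=P_{W_Y,U}Y^*$. The \emph{outcome confounding} is $c=G-P_{W_Y}Y^*$. Put
\[
S=\|Y^*-P_{W_Y}Y^*\|,\qquad R^2=R^2_{Y^*\sim U\mid W_Y},\qquad\text{so that }\|c\|=SR .
\]
The bounds for both strategies use the function
\begin{equation}\label{eq:B}
B(\kappa,R,e)=\max_{0\le x\le\kappa}\Bigl\{xR+e\sqrt{(1-x^2)(1-R^2)}\Bigr\}\le\sqrt{1-(1-\kappa^2)(1-e^2)},
\end{equation}
where the inequality is Cauchy--Schwarz. All proofs are in the appendix.

\subsection{Bias of instrumental variables}

The IV case is elementary, and we record it for comparison.

\begin{proposition}[Bias of the IV estimand]\label{prop:iv}
Let $a$ be an IV weight.
\begin{enumerate}
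\item[(a)] Under (C), $|\bias(\tau_\iv)|\le\|a\|\,S\,B(\psi,R,e_\iv)$.
\item[(b)] In the nonparametric reading, let $Z$ be binary with arbitrary effects, and suppose $\E[aZ\mid W_Y]=1$. Put $\mu_z=\E[Y(z)\mid W_Y,U]$, $\pi=\E[Z\mid W_Y,U]$ and $\Delta=(\mu_1-\mu_0)^{\perp W_Y}$. Then
\[
\tau_\iv-\E[Y(1)-Y(0)]=\ip{a}{Y-\mu_Z}+\ip{P_{W_Y,U}a}{(\mu_0+\pi\Delta)^{\perp W_Y}}+\ip{\cov(a,Z\mid W_Y,U)}{\Delta}.
\]
\end{enumerate}
\end{proposition}

The first term in (b) vanishes when PROX-Z holds for both potential outcomes. The second pairs a failure of exogeneity with outcome confounding. These are the two sources of IV bias found by \citet{hm2025}. The third term, a covariance between compliance and the treatment effect, is absent from \eqref{eq:hm}. It is the term that the no-interaction conditions of \citet{wt2018} eliminate.

\subsection{Bias of the proximal estimand}

For $f\in L(W_Y,U)$, define
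\begin{equation}\label{eq:kappa}
Q_\nu(f)=\|P_Uf\|^2+\nu^2\|f^{\perp U}\|^2,\qquad
\kappa^2=\frac{1}{\|c\|^2}\inf_{h\in L(W_Y)}Q_\nu(G-h),
\end{equation}
with $\kappa=0$ if $c=0$. Taking $h=P_{W_Y}Y^*$ shows that $\kappa\le1$. The infimum describes a tradeoff. A function $h$ of the outcome proxy can cancel the confounding, but it brings in proxy noise, which costs $\nu$ per unit.

\begin{theorem}[Bias of the proximal estimand]\label{thm:prox}
Let $a$ be a proximal weight and let $U$ be arbitrary. For all $g\in L(W_Y,U)$ and $h\in L(W_Y)$,
\begin{equation}\label{eq:decomp}
\bias=\underbrace{\ip{a}{Y^*-g}}_{\text{treatment proxy}}
+\underbrace{\ip{a^{\perp U}}{(g-h)^{\perp U}}}_{\text{outcome proxy}}
+\underbrace{\ip{P_Ua}{P_U(g-h)}}_{\text{incompleteness}} .
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
|\bias|\le\|a\|\,S\,B(\kappa,R,e).
\end{equation}
\end{theorem}

With $g=G$, the first term vanishes under PROX-Z and the second under PROX-Y. The third vanishes if $h$ is a latent outcome bridge, meaning that $P_U(g-h)=0$. In model \eqref{eq:hm}, the identity reduces to Theorem~3.2 of \citet{hm2025}; see Appendix~\ref{app:prox}. When $e=0$ the bound is $\|a\|S\kappa R$. Hence their finding that outcome confounding multiplies the effect of an invalid outcome proxy holds nonparametrically.

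We next relate $\kappa$ to the data. The canonical correlations between $W_Y$ and $T$ are
\[
\sigma_i=\sup_{\dim \mathcal F=i}\ \min_{w\in\mathcal F,\ \|w\|=1}\|P_Tw\|,
\]
where $\mathcal F$ ranges over subspaces of mean-zero elements of $L(W_Y)$, and $\sigma_i=0$ if there are none. They are observable. Define $\rho_i$ in the same way, with $U$ in place of $T$.

Suppose that $P_U$ is compact on $L(W_Y)$, and let $u_i\in L(U)$ be the canonical variate for each $\rho_i>0$. Split $\|c\|^2>0$ into shares that sum to one:
\begin{itemize}
\item $\omega_i=R^2_{Y^*\sim u_i\mid W_Y}/R^2$, the share along $u_i^{\perp W_Y}$, where $u_i$ enters linearly;
\item $\omega_\infty$, the share in functions of $U$ that are orthogonal to $L(W_Y)$;
\item $\omega_0$, the share orthogonal to $L(U)+L(W_Y)$, which comes from interactions.
\end{itemize}

\begin{corollary}[Bias and observed proxy strength]\label{cor:spec}
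\leavevmode
\begin{enumerate}
\item[(a)] In this setting $\sigma_i^2\le\nu^2+(1-\nu^2)\rho_i^2$ for all $i$, and
\[
\kappa^2=\nu^2\omega_0+\sum_{i:\rho_i>0}\frac{\nu^2\,\omega_i}{\nu^2+(1-\nu^2)\rho_i^2}+\omega_\infty
\le\nu^2\omega_0+\sum_{i:\rho_i>0}\omega_i\min\Bigl\{1,\frac{\nu^2}{\sigma_i^2}\Bigr\}+\omega_\infty,
\]
where the minimum is $1$ if $\sigma_i=0$.
\item[(b)] If $U$ has dimension at most $d$, then $\nu\ge\sigma_{d+1}$. If also $\nu<\sigma_d$, then $\kappa\le\nu/\sigma_d$, so
\[
|\bias|\le\|a\|\,S\,B(\nu/\sigma_d,R,e),
\]
and \eqref{eq:headline} holds.
\end{enumerate}
\end{corollary}

Proximal inference thus corrects the components of the confounder that are measured with strength well above $\nu$. Part (b) needs no completeness assumption. It says that a proximal estimand obeys the IV bound with exogeneity violation $\nu/\sigma_d$.

Under (C), $S$ is an observable function of the candidate value of $\tau$. Under (D) with outcomes in $[0,1]$, we have $S^2\le\theta(1-\theta)$ for $\theta=\E[Y(z)]$. In either case \eqref{eq:headline} gives a quadratic inequality for the target that involves only $\nu$, $e$ and the data.

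\subsection{Sharpness and the limits of completeness}

\begin{theorem}[Sharpness]\label{thm:sharp}
In the nonparametric reading, the following hold.
\begin{enumerate}
\item[(a)] Fix $\nu\in(0,1)$ and any law of $(W_Y,U,Y^*)$ in which $c\neq0$ and $W_Y$ is not a function of $U$. There is a model of type (C) with this law, this $\nu$, $e=0$, and a proximal weight attaining \eqref{eq:bound}. When Corollary~\ref{cor:spec}(a) applies, its bound on $\kappa^2$ is attained too.
\item[(b)] Fix $0<\nu<\sigma_1<1$ and $R,e\in[0,1)$, and let $x=\nu/\sigma_1$. There is a model of type (D) with these parameters, binary $U,W_Y,W_Z,Z$, and a unique treatment bridge, in which
\[
\bias=\|a\|\,S\,\bigl\{xR+e\sqrt{(1-x^2)(1-R^2)}\bigr\}.
\]
\end{enumerate}
\end{theorem}

Letting $\nu$ range up to a given limit in (b), and then letting $R$ vary, shows that neither bound in Corollary~\ref{cor:spec}(b) can be lowered, even for binary variables.

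With exactly valid proxies, completeness and the existence of a bridge identify the effect, however rich $U$ is. The next result shows that this has no approximate version. It is in the spirit of \citet{css2013}, who showed that completeness is untestable.

\begin{theorem}[Completeness gives no robustness]\label{thm:impossible}
Let $Y$ and $Z$ be binary, and let the observed law have a continuous, strictly positive density on $\{0,1\}^2\times[0,1]^2$. Let $\epsilon>0$, and let $\tau$ be any point of the no-assumption interval $(-\Pr(Y\ne Z),\Pr(Y=Z))$ of \citet{manski1990}. Then there is a model with this observed law, average effect $\tau$, and a finite-valued $U$, such that in the nonparametric reading:
\begin{enumerate}
\item[(i)] $\nu\le\epsilon$, and $e\le\epsilon$ for both potential outcomes;
\item[(ii)] $\Pr(Z=1\mid W_Z,W_Y,U)$ is bounded away from $0$ and $1$;
\item[(iii)] $f=0$ whenever $\E[f(U)\mid W_Y]=0$, or $\E[f(U)\mid W_Z,Z=z]=0$ for some $z$.
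\end{enumerate}
\end{theorem}

A sensitivity analysis with continuous proxies therefore needs a quantitative restriction on the confounder, such as a limit on its dimension or on the shares $\omega_i$.

\section{Comparing the sensitivity of the strategies}\label{sec:compare}

We now use the linear reading under (C), and ask what is possible for one given observed covariance matrix. Assume that this matrix is nonsingular and that $W_Y,W_Z\in\mathbb R^d$. Center all variables. A \emph{completion} is a random vector $U\in\mathbb R^d$ whose joint covariance with the observed variables is nonsingular. Smaller confounders are included by appending independent noise. Each candidate effect $\tau$ fixes $Y^*=Y-\tau Z$.

\subsection{The identified set}

Call $\tau$ \emph{compatible} with $(\nu,e)\in[0,1)^2$ if, for every $\epsilon>0$, some completion has violations at most $\nu+\epsilon$ and $e+\epsilon$. Write the observed regression as
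\[
Y=\tau_\soo Z+\beta^\top W_Z+\beta_Y^\top W_Y+\xi .
\]
For a linear combination $t$ of $T$, define the observable quadratic forms
\[
F(t)=\cov(t,W_Y)\var(W_Y^{\perp T})^{-1}\cov(W_Y,t),\qquad
H_\tau(t)=\frac{\cov\bigl(t,(\tau_\soo-\tau)Z+\beta^\top W_Z\bigr)^2}{\var(\xi)} .
\]

\begin{theorem}[Exact identified set]\label{thm:set}
The effect $\tau$ is compatible with $(\nu,e)$ if and only if some linear combination $t$ of $T$ with unit variance satisfies
\begin{equation}\label{eq:set}
1+F(t)\le\frac1{1-\nu^2}\qquad\text{and}\qquad 1+F(t)+H_\tau(t)\le\frac1{(1-\nu^2)(1-e^2)} .
\end{equation}
\end{theorem}

For each $t$, the second condition is a quadratic inequality in $\tau$. When $d=1$, $t$ ranges over a circle. When $\nu=0$ and $\sigma_d>0$, $t$ must be proportional to the proximal weight, and the set is an interval centered at $\tau_\prox$.

\subsection{Robustness values}

Each strategy has two squared violation measures:
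\[
\text{SOO: }(R^2_{Z\sim U\mid W_Z,W_Y},\,R^2_{Y^*\sim Z\mid W_Z,W_Y,U}),\qquad
\text{IV: }(\psi^2,e_\iv^2),\qquad\text{proximal: }(\nu^2,e^2).
\]
The second SOO measure is zero if adjusting for $U$ removes all confounding. The \emph{total violation} of a pair $(x,y)$ is $1-(1-x)(1-y)$. The \emph{robustness value} $\RV(\tau)$ is its infimum over completions. It is the least violation under which the effect could equal $\tau$, with outcome confounding left unrestricted.

\begin{theorem}[Robustness values]\label{thm:rv}
Let $\lambda(\tau)$ be the smallest of the $d+1$ canonical correlations between $(W_Y,Y-\tau Z)$ and $(Z,W_Z)$. Then
\[
\RV_\soo(\tau)=R^2_{Y^*\sim Z\mid W_Z,W_Y},\qquad
\RV_\iv(\tau)=R^2_{Y^*\sim W_Z\mid W_Y},\qquad
\RV_\prox(\tau)=\lambda(\tau)^2\le\sigma_d^2 .
\]
One sequence of completions approaches all three infima. Along it, $\tau$ is the coefficient of $Z$ in the regression of $Y$ on $(Z,W_Z,W_Y,U)$, and the coefficient of $W_Z$ is zero.
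\end{theorem}

The first two formulas are versions of the extreme robustness values of \citet{ch2020,ch2025}. To our knowledge, the third is new. It quantifies the failure of a rank restriction that holds for valid proxies \citep[compare][]{deaner2022}. By the last part of the theorem, for $d=1$ the values are unchanged if completions must obey \eqref{eq:hm} with uncorrelated errors.

Two consequences follow. If $\max\{\nu^2,e^2\}$ is used in place of the total violation, the robustness value lies between $1-\sqrt{1-\lambda^2}$ and $\lambda^2$, and Theorem~\ref{thm:set} determines it exactly. Also, no proximal conclusion is robust to a violation larger than $\sigma_d^2$, however large the estimate.

\subsection{Illustration on the running example}\label{sec:example}

We have not rerun the data, so the figures here are rough readings of the rounded tables in \citet{hm2025}. Their SOO value of $0.331$ corresponds to $f^2=0.331^2/(1-0.331)$, so $\RV_\soo(0)=f^2/(1+f^2)\approx0.14$. In their benchmarks, the two partial correlations of $W_Y$ with $T$ stay near $-0.016$ and $0.004$. This suggests $\RV_\prox(0)\le\sigma_1^2\approx3\times10^{-4}$.

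The same upper bound applies under their definition. Along the sequence in Theorem~\ref{thm:rv}, their exclusion parameter is zero and their two outcome proxy parameters are at most $\nu^2$. Treatment confounding tends to $0.14$, well within their cap. Their reported value of $0.011$ therefore appears not to be the global minimum, which reinforces their warning about the proximal estimate.

\section{Conclusion}

The structure of proximal bias found by \citet{hm2025} does not depend on linearity. Robustness is governed by the violation of the outcome proxy assumption relative to the observed canonical correlations, and completeness alone provides none.

Our nonparametric bounds are best possible as functions of the quantities they involve, but we do not claim that they give the identified set for every observed law. An efficiently computable description of that set is unlikely. If the proxies are finite-valued and independent of $(Y,Z)$, then $\nu=e=0$ is possible with dimension at most $d$ exactly when the joint probability table of the proxies has nonnegative rank at most $d+1$. Deciding this is NP-hard when $d$ is part of the input \citep{vavasis2009}. Continuous treatments with heterogeneous effects, and statistical inference for the bounds, are left for future work.

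\begin{thebibliography}{99}\small
\bibitem[Canay et~al.(2013)]{css2013} Canay, I., Santos, A., and Shaikh, A. (2013). On the testability of identification in some nonparametric models with endogeneity. \emph{Econometrica}, 81:2535--2559.
\bibitem[Chernozhukov et~al.(2024)]{chern2024} Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A., and Syrgkanis, V. (2024). Long story short: Omitted variable bias in causal machine learning. arXiv:2112.13398.
\bibitem[Cinelli and Hazlett(2020)]{ch2020} Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity: Extending omitted variable bias. \emph{JRSS B}, 82:39--67.
\bibitem[Cinelli and Hazlett(2025)]{ch2025} Cinelli, C. and Hazlett, C. (2025). An omitted variable bias framework for sensitivity analysis of instrumental variables. \emph{Biometrika}, asaf004.
\bibitem[Cobzaru et~al.(2024)]{cobzaru2024} Cobzaru, R., Welsch, R., Finkelstein, S., Ng, K., and Shahn, Z. (2024). Bias formulas for violations of proximal identification assumptions in a linear structural equation model. \emph{Journal of Causal Inference}, 12:20230039.
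\bibitem[Cui et~al.(2024)]{cui2024} Cui, Y., Pu, H., Shi, X., Miao, W., and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{JASA}, 119:1348--1359.
\bibitem[Deaner(2022)]{deaner2022} Deaner, B. (2022). Many proxy controls. Working paper.
\bibitem[Duarte(2026)]{duarte2026} Duarte, G. (2026). A general approach for assessing sensitivity to violations of causal assumptions. arXiv:2611.02239.
\bibitem[Freidling and Zhao(2022)]{fz2022} Freidling, T. and Zhao, Q. (2022). Optimization-based sensitivity analysis for unmeasured confounding using partial correlations. arXiv:2301.00040.
\bibitem[Gastpar and Sula(2020)]{gs2020} Gastpar, M. and Sula, E. (2020). Common information components analysis. arXiv:2002.00779.
\bibitem[Ghassami et~al.(2023)]{ghassami2023} Ghassami, A., Zhang, Y., Shpitser, I., and Tchetgen Tchetgen, E. (2023). Partial identification of causal effects using proxy variables. arXiv:2304.04374, revised 2026.
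\bibitem[Hager and Krakowski(2022)]{hk2022} Hager, A. and Krakowski, K. (2022). Does state repression spark protests? Evidence from secret police surveillance in Communist Poland. \emph{APSR}, 116:564--579.
\bibitem[Huang and McCartan(2025)]{hm2025} Huang, M. and McCartan, C. (2025). Relative bias under imperfect identification in observational causal inference. arXiv:2507.23743, version of October 2026.
\bibitem[Manski(1990)]{manski1990} Manski, C. (1990). Nonparametric bounds on treatment effects. \emph{American Economic Review}, 80:319--323.
\bibitem[Miao et~al.(2018)]{miao2018} Miao, W., Geng, Z., and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika}, 105:987--993.
\bibitem[R\'enyi(1959)]{renyi1959} R\'enyi, A. (1959). On measures of dependence. \emph{Acta Math. Acad. Sci. Hungar.}, 10:441--451.
\bibitem[Vavasis(2009)]{vavasis2009} Vavasis, S. (2009). On the complexity of nonnegative matrix factorization. \emph{SIAM J. Optim.}, 20:1364--1377.
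\bibitem[Wang and Tchetgen Tchetgen(2018)]{wt2018} Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{JRSS B}, 80:531--550.
\bibitem[Yen(2026)]{yen2026} Yen, Y.-M. (2026). Quantifying omitted variable bias in nonlinear instrumental variable estimands. arXiv:2604.03544.
\bibitem[Yu et~al.(2016)]{ylc2016} Yu, L., Li, H., and Chen, C.~W. (2016). Generalized common informations: Measuring commonness by the conditional maximal correlation. arXiv:1610.09289.
\bibitem[Yu et~al.(2025)]{yu2025} Yu, M., Shi, X., and Tchetgen Tchetgen, E. (2025). Fortified proximal causal inference with many invalid proxies. arXiv:2506.13152.
\end{thebibliography}

\appendix
\section{Proofs}

Throughout, $N,N_1,N_2,\dots$ are standard normal variables, independent of each other and of everything else. For a weight $a$, write $k=P_{W_Y,U}a$. Since $a\perp L(W_Y)$, also $k\perp L(W_Y)$.

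\subsection{Theorem~\ref{thm:prox}}\label{app:prox}

\begin{proof}
By \eqref{eq:weight}, $\bias=\ip{a}{Y^*-g}+\ip{a}{g-h}$. Splitting the last inner product along $L(U)$ and its complement gives \eqref{eq:decomp}.

For the bound, note that $P_Uk=P_Ua$, and that $k^{\perp U}$ is the projection of $a^{\perp U}\in L(T,U)\ominus L(U)$ onto $L(W_Y,U)\ominus L(U)$. By the definition of $\nu$, we have $\|k^{\perp U}\|\le\nu\|a^{\perp U}\|$. Hence, for any $h\in L(W_Y)$ and $f=G-h$,
\[
|\ip{k}{c}|=|\ip{k}{f}|\le\|P_Ua\|\,\|P_Uf\|+\nu\|a^{\perp U}\|\,\|f^{\perp U}\|\le\|a\|\,Q_\nu(f)^{1/2}.
\]
Taking the infimum over $h$ gives $|\ip{k}{c}|=x\|a\|\|c\|$ for some $x\in[0,\kappa]$, where we take $x=0$ if $c=0$. Then $\|k\|\ge x\|a\|$, and so $\|a-k\|\le\sqrt{1-x^2}\,\|a\|$.

Let $\delta=P_{T,W_Y,U}Y^*-G$. It is orthogonal to $L(W_Y,U)$ and has norm $eS\sqrt{1-R^2}$. Since $a\in L(T)$ and $a\perp L(W_Y)$,
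\begin{equation}\label{eq:two}
\bias=\ip{k}{c}+\ip{a-k}{\delta}.
\end{equation}
Therefore $|\bias|\le\|a\|S\{xR+e\sqrt{(1-x^2)(1-R^2)}\}$.
\end{proof}

\noindent\emph{The linear special case.} In \eqref{eq:hm}, $a=\{\cov(W_Y,W_Z)Z-\cov(W_Y,Z)W_Z\}/D$, where $D=\cov(W_Y,W_Z)\var(Z)-\cov(W_Y,Z)\cov(W_Z,Z)$. Take $g=\beta_uU+\beta_{w_y}W_Y$ and $h=(\beta_{w_y}+\beta_u/\alpha_u)W_Y$. Then $g-h=-(\beta_u/\alpha_u)\varepsilon_{w_y}$, so the third term of \eqref{eq:decomp} is zero. The structural equations give
\begin{align*}
D\cov(a,\varepsilon_{w_y})&=\var(\varepsilon_{w_y})\{(\gamma_{w_y}+\gamma_{w_z}\varphi_{w_y})\cov(W_Y,W_Z)-\varphi_{w_y}\cov(W_Y,Z)\}\\
&=\var(\varepsilon_{w_y})\,\alpha_u\var(U)\,(\gamma_{w_y}\varphi_u-\varphi_{w_y}\gamma_u).
\end{align*}
Hence $\bias=\beta_{w_z}\cov(a,W_Z)+\beta_u(\varphi_{w_y}\gamma_u-\gamma_{w_y}\varphi_u)\var(U)\var(\varepsilon_{w_y})/D$. This is the formula of \citet{hm2025}. It extends to $\alpha_u=0$ by continuity.

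\subsection{Proposition~\ref{prop:iv}}

\begin{proof}
(a) Equation \eqref{eq:two} holds with $\delta=P_{W_Z,W_Y,U}Y^*-G$, whose norm is $e_\iv S\sqrt{1-R^2}$. Also $\|k\|=x\|a\|$ with $x\le\psi$. Apply Cauchy--Schwarz to each term.

(b) Write $Y=(Y-\mu_Z)+\mu_0+Z\,P_{W_Y}(\mu_1-\mu_0)+Z\Delta$ and take the inner product with $a$. The second term gives $\ip{k}{\mu_0}$. The third gives the average effect, since $\E[aZ\mid W_Y]=1$. The fourth gives $\ip{\cov(a,Z\mid W_Y,U)+k\pi}{\Delta}$. Finally, use $k\perp L(W_Y)$.
\end{proof}

\subsection{Corollary~\ref{cor:spec}}

\begin{proof}
(a) For $w\in L(W_Y)$ with mean zero and unit norm,
\begin{equation}\label{eq:sig}
\|P_Tw\|^2\le\|P_{T,U}w\|^2\le\|P_Uw\|^2+\nu^2\|w^{\perp U}\|^2=\nu^2+(1-\nu^2)\|P_Uw\|^2 .
\end{equation}
The max--min definition now gives the bound on $\sigma_i$.

The singular value decomposition gives orthonormal $w_i\in L(W_Y)$ with $P_Uw_i=\rho_iu_i$ and $P_{W_Y}u_i=\rho_iw_i$. The mean-zero part of $L(W_Y,U)$ is the orthogonal sum of the spaces $\spn(u_i,w_i)$ and the three spaces
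\[
L(U)\cap L(W_Y)^\perp,\qquad L(W_Y)\cap L(U)^\perp,\qquad L(W_Y,U)\cap\{L(U)+L(W_Y)\}^\perp .
\]
Each summand is invariant under $P_U$ and $P_{W_Y}$, so $Q_\nu(c-h)$ can be minimized summand by summand. The three displayed spaces contribute $\omega_\infty\|c\|^2$, $0$ and $\nu^2\omega_0\|c\|^2$. A summand with $\rho_i=1$ contributes nothing, and has $\omega_i=0$.

For $\rho_i<1$, put $\bar\rho_i=\sqrt{1-\rho_i^2}$ and write $w_i=\rho_iu_i+\bar\rho_in_i$, where $n_i\perp L(U)$ has unit norm. The component of $c$ is $c_i(\bar\rho_iu_i-\rho_in_i)$, with $c_i^2=\omega_i\|c\|^2$. It contributes
\[
\min_{y\in\mathbb R}\bigl\{(c_i\bar\rho_i-y\rho_i)^2+\nu^2(c_i\rho_i+y\bar\rho_i)^2\bigr\}=\frac{\nu^2c_i^2}{\rho_i^2+\nu^2\bar\rho_i^2}.
\]
If there are infinitely many summands, the infimum is approached by truncating $h$. Summing gives the formula for $\kappa^2$, and the inequality follows from the bound on $\sigma_i$.

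(b) Compactness is automatic and $\rho_{d+1}=0$, so $\sigma_{d+1}\le\nu$. If $\sigma_d>\nu$, then $\rho_d>0$. Thus $u_1,\dots,u_d$ span the mean-zero part of $L(U)$, and $\omega_\infty=0$. Every remaining coefficient in (a) is at most $\nu^2/\sigma_d^2$.
\end{proof}

\subsection{Theorem~\ref{thm:sharp}}

\begin{proof}
(a) We use an erasure channel, a standard example in the study of maximal correlation. Since $\nu^2\|f\|^2\le Q_\nu(f)\le\|f\|^2$, the infimum in \eqref{eq:kappa} is attained at some $f=G-h$, and it is positive. The first-order condition says that $P_Uf+\nu^2f^{\perp U}$ is orthogonal to $L(W_Y)$.

Let $I$ be an independent Bernoulli$(\nu^2)$ variable. Let $W_Z$ reveal $U$ and $I$, and also $W_Y$ when $I=1$. Put
\[
a_0=P_Uf+If^{\perp U},\qquad Z=a_0+N,\qquad Y=Y^*+\tau Z,\qquad a=a_0/\|a_0\|^2 .
\]
Then $a_0\in L(W_Z)$ and $P_{W_Y,U}a_0=P_Uf+\nu^2f^{\perp U}$, so $a$ is a proximal weight. Clearly $e=0$. For $w\in L(W_Y,U)$ we have $P_Tw=P_Uw+Iw^{\perp U}$. Hence the outcome proxy violation is exactly $\nu$, and \eqref{eq:sig} is an equality. Finally,
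\[
\|a_0\|^2=Q_\nu(f)=\kappa^2\|c\|^2,\qquad \ip{a_0}{Y^*}=\ip{P_Uf+\nu^2f^{\perp U}}{f}=Q_\nu(f).
\]
So $\bias=1=\|a\|\kappa\|c\|$, as required.

(b) Let $\Pr(U=1)=p$. If $U=0$, set $(W_Y,W_Z,Z)=(0,0,1)$. If $U=1$, let $W_Y$ be Bernoulli$(\mu)$, and let $Z=W_Z$ equal $W_Y$ with probability $\nu$ and an independent copy of it otherwise. Then $\rho_1^2=\mu(1-p)/(1-p\mu)$, which takes every value in $(0,1)$. Choose $\rho_1^2=(\sigma_1^2-\nu^2)/(1-\nu^2)$.

The bridge equation for $z=1$ has a unique solution: the equation at $W_Y=1$ determines $q(1)$, and the equation at $W_Y=0$ then determines $q(0)$.

The spaces $L(W_Y,U)\ominus L(U)$ and $L(T,U)\ominus L(U)$ are lines with correlation $\nu$, and $T$ determines $U$. So \eqref{eq:sig} is an equality, and the observed canonical correlation is the prescribed $\sigma_1$. Also $\|k^{\perp U}\|=\nu\|a^{\perp U}\|$, that is,
\[
\|k^{\perp U}\|^2+\nu^2\|P_Uk\|^2=\nu^2\|a\|^2 .
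\]
The space $L(W_Y,U)\ominus L(W_Y)$ is the line spanned by $U^{\perp W_Y}$, so $\|P_Uk\|^2=(1-\rho_1^2)\|k\|^2$. It follows that $\|k\|=(\nu/\sigma_1)\|a\|$. Now set
\[
Y(1)=R\,\frac{k}{\|k\|}+\sqrt{1-R^2}\,\Bigl(e\,\frac{a-k}{\|a-k\|}+\sqrt{1-e^2}\,N\Bigr).
\]
This has $S=1$ and the prescribed $R$ and $e$, and \eqref{eq:two} gives the stated bias.
\end{proof}

\subsection{Theorem~\ref{thm:impossible}}

\begin{proof}
\emph{Potential outcomes.} When $Z\ne z$, draw $Y(z)$ as an independent Bernoulli$(p_z)$ variable. Some $p_0,p_1\in(0,1)$ give average effect $\tau$. The pair $(Y(0),Y(1))$ then has a continuous positive density jointly with $(T,W_Y)$.

For small $\gamma>0$, we may therefore represent this pair as follows. It equals a latent $V\in\{0,1\}^2$ with probability $1-\gamma$, and is uniform otherwise, using independent randomization. Here $(V,T,W_Y)$ has a continuous positive density $p(v,t,w)$, obtained by subtracting $\gamma/4$ from each conditional probability of the pair and dividing by $1-\gamma$.

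\emph{The confounder.} Cut $[0,1]$ into $n$ equal cells. Let $J$ be the cell containing $W_Y$, and put $U_0=(V,J)$. Also cut $[0,1]$ into $4n$ intervals, labelled by the values of $U_0$. Let $U_1$ be the label of the interval containing either $W_Y$ or $W_Z$, according to a fair coin. Let $U=U_\eta$ equal $U_1$ with probability $\eta$ and $U_0$ otherwise. All coins are independent.

\emph{Property (i).} Let $m(U_0)=(1-\gamma)V_z+\gamma/2$. Given $(V,T,W_Y,U)$, the variable $Y(z)$ has mean $m(U_0)$ and variance $(\gamma/2)(1-\gamma/2)$. Also $\|m(U_0)-m(U)\|^2\le\eta$. Hence $e^2\le\eta/\{(\gamma/2)(1-\gamma/2)\}$.

Next, $\nu$ is at most the largest maximal correlation between $T$ and $W_Y$ within a stratum $U=u$. The square of that correlation is at most the mean-square contingency \citep{renyi1959},
\[
\chi^2_u=\iint\frac{r(t,w)^2}{r_T(t)\,r_W(w)}\,dt\,dw-1,
\]
where $r$ is proportional to the joint density in the stratum and $r_T,r_W$ are its marginals. For $u=(v,j)$ we may take
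\[
r=(1-\eta)\,p(v,t,w)\,1\{w\in\text{cell }j\}+O(\eta),
\]
with a nonnegative, uniformly bounded remainder. At $\eta=0$, uniform continuity and positivity give $\max_u\chi^2_u\to0$ as $n\to\infty$. Fix $n$ with $\max_u\chi_u^2<\epsilon^2$.

Now let $\eta\to0$. The marginal $r_T$ stays bounded below, and on cell $j$ the integrand converges uniformly. For $w$ outside the cell, the integral over $t$ is at most $\sup_t r(t,w)/r_T(t)=O(\eta)$. So $\chi_u^2$ converges to its value at $\eta=0$, and (i) holds for all small $\eta$.

\emph{Property (ii).} The density $p$ is bounded above and below, and $U$ is generated from $(V,W_Z,W_Y)$ and independent coins.

\emph{Property (iii).} At $\eta=1$, $\E[f(U)\mid W_Y=w]$ is half the step function that applies $f$ to the label of $w$, plus a continuous function. If this vanishes almost everywhere, then $f$ is constant and hence zero. So the functions $\Pr(U=u\mid W_Y)$ are linearly independent at $\eta=1$. Their Gram determinant is a polynomial in $\eta$, and is therefore nonzero for all small $\eta>0$. The same argument applies given $(W_Z,Z=z)$.
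\end{proof}

\subsection{Theorem~\ref{thm:set}}

Put $V=(W_Y,Y^*)$, $\mathcal S=\spn V$, $\mathcal W=\spn W_Y$ and $\mathcal T=\spn T$. Let $\Psi=\var(V^{\perp T})$ and $\phi_t=\cov(V,t)$. Replacing $Y^*$ by $Y^*-\beta_Y^\top W_Y$ makes $\Psi$ block diagonal, and shows that
\[
\phi_t^\top\Psi^{-1}\phi_t=F(t)+H_\tau(t).
\]
Let $(s_i,t_i)$ be the canonical pairs of $\mathcal S$ and $\mathcal T$, with correlations $1>\lambda_1\ge\dots\ge\lambda_{d+1}=\lambda$. In the basis $(t_i)$, the form $F+H_\tau$ is diagonal with entries $\lambda_i^2/(1-\lambda_i^2)$.

For a completion, let $\nu',e'$ be its violations, and put $\Omega=\var(V^{\perp U})$ and $\Psi_U=\var(V^{\perp T,U})$. Then $1-\nu'^2$ is the smallest eigenvalue of $\Psi_U$ relative to $\Omega$ on the $W_Y$ block, and $1-e'^2$ is the ratio of the Schur complements of those blocks. If $\Omega-\Psi_U=\phi\phi^\top$ has rank at most one, the determinant lemma gives
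\begin{equation}\label{eq:rank1}
\frac1{1-\nu'^2}=1+\phi_W^\top(\Psi_U)_{WW}^{-1}\phi_W,\qquad
\frac1{(1-\nu'^2)(1-e'^2)}=1+\phi^\top\Psi_U^{-1}\phi .
\end{equation}

\begin{proof}[Proof of necessity]
Take a completion. Since $\dim\mathcal T=d+1$, some unit $t\in\mathcal T$ is uncorrelated with $U$. Hence $\Omega-\Psi_U\succeq\phi_t\phi_t^\top$. For every nonzero $y\in\mathcal T$,
\[
1-R^2_{y\sim V\mid U}=(1-R^2_{y\sim W_Y\mid U})(1-R^2_{y\sim Y^*\mid W_Y,U})\ge(1-\nu'^2)(1-e'^2)=:m .
\]
So $\mc(V,T\mid U)^2\le1-m$, which means that $\Psi_U\succeq m\,\Omega$. Since $\Psi_U\preceq\Psi$, we get $\phi_t\phi_t^\top\preceq(1/m-1)\Psi$. This is the second inequality in \eqref{eq:set}, for $(\nu',e')$. The same argument on the $W_Y$ block, with $1-\nu'^2$ in place of $m$, gives the first. Let $\epsilon\to0$ and take a limit point of the vectors $t$.
\end{proof}

\begin{proof}[Proof of sufficiency]
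Let $t$ minimize $F+H_\tau$ over unit vectors satisfying the first inequality in \eqref{eq:set}. Then $t$ satisfies the second as well.

\emph{Case 1: the first inequality is an equality.} Let $U$ be a basis of $\mathcal T\ominus t$ plus $\eta(N_1,\dots,N_d)$. Then $\Psi_U=\Psi$, and $\Omega\to\Psi+\phi_t\phi_t^\top$ as $\eta\to0$. By \eqref{eq:rank1}, in the limit $\nu'=\nu$ and $e'\le e$.

\emph{Case 2: the first inequality is strict.} Then $t$ is a local, and hence global, minimizer of a quadratic form on the sphere. We may take $t=t_{d+1}$, and we write $s=s_{d+1}$. The second inequality reads $(1-\nu^2)(1-e^2)\le1-\lambda^2$. If $\lambda=0$, the construction of Case 1 has zero violations in the limit. Suppose $\lambda>0$. It suffices to approach
\begin{equation}\label{eq:goal}
\nu'=\min\{\nu,\lambda\},\qquad(1-\nu'^2)(1-e'^2)=1-\lambda^2 .
\end{equation}

Suppose first that $W_Y$ is correlated with $s$. We give each of the first $d$ canonical pairs its own common factor, as in Gaussian common information \citep{gs2020}. For $\theta\in(0,1)$ and $i\le d$, let $U_i\in\spn(s_i,t_i,N_i)$ have unit variance, correlation $\lambda_i^\theta$ with $t_i$, and correlation $\lambda_i^{1-\theta}$ with $s_i$. This is possible, with nonsingular covariance, because both loadings lie in $(0,1)$ and their product is $\lambda_i$.

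Given $U$, the only correlation left between $\mathcal S$ and $\mathcal T$ is that between $s$ and $t$. So $\Omega-\Psi_U=\phi_t\phi_t^\top$, the second equation in \eqref{eq:goal} holds for every $\theta$, and
\[
\nu'^2=\lambda^2\max_{0\ne w\in\mathcal W}\frac{\cov(w,s)^2}{\var(w^{\perp U})}.
\]
As $\theta\to0$, we have $U_i\to t_i$ and $\Psi_U\to\Psi$, so by \eqref{eq:rank1} $\nu'$ tends to a limit below $\nu$. As $\theta\to1$, we have $U_i\to s_i$ and $\nu'\to\lambda$. By continuity, $\min\{\nu,\lambda\}$ is attained or approached.

Suppose instead that $W_Y$ is uncorrelated with $s$, so that $\mathcal W=\spn(s_1,\dots,s_d)$. For $\alpha\in(0,\pi/2]$, put $U_1=s_1+\eta(s\cos\alpha+N_1\sin\alpha)$, and $U_i=s_i+\eta N_i$ for $2\le i\le d$. Use $U_i^{\perp U}=0$ to eliminate $s_1,\dots,s_d$ from the residuals. As $\eta\to0$, the spaces of residuals given $U$ then converge:
\begin{gather*}
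\mathcal W^{\perp U}\to\spn(s\cos\alpha+N_1\sin\alpha,N_2,\dots,N_d),\qquad
\mathcal S^{\perp U}\to\spn(s,N_1,\dots,N_d),\\
\mathcal T^{\perp U}\to\spn(t_1-\lambda_1s_1,\dots,t_d-\lambda_ds_d,t).
\end{gather*}
The only correlation between the last two limits is that between $s$ and $t$. So $\nu'\to\lambda\cos\alpha$ and $(1-\nu'^2)(1-e'^2)\to1-\lambda^2$. Varying $\alpha$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Theorem~\ref{thm:rv}}

\begin{proof}
\emph{Lower bounds.} For proximal inference, use Theorem~\ref{thm:set} and $\min_t\{1+F(t)+H_\tau(t)\}=1/(1-\lambda^2)$. For the other strategies, use
\[
1-R^2_{y\sim Y^*\mid C}\ge1-R^2_{y\sim U,Y^*\mid C}=(1-R^2_{y\sim U\mid C})(1-R^2_{y\sim Y^*\mid C,U}).
\]
For SOO, take $y=Z$ and $C=(W_Z,W_Y)$. For IV, take $C=W_Y$ and let $y$ be the combination of $W_Z$ with the largest partial correlation with $Y^*$. The inequality $\lambda\le\sigma_d$ holds because $\lambda$ is the minimum of $\|P_Ty\|$ over unit $y\in\mathcal S$, and $\mathcal W\subset\mathcal S$.

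\emph{Upper bounds.} Any hyperplane $\mathcal A\ne\mathcal W$ of $\mathcal S$ has a basis $Y^*+b^\top W_Y,w_2,\dots,w_d$ with $w_j\in\mathcal W$. Extend the $w_j$ to a basis of $\mathcal W$ by adding $w_1$. For small $\eta>0$, put
\[
\varepsilon=\frac{\eta^2}{\var(\xi)}\,\xi+\Bigl(\eta^2-\frac{\eta^4}{\var(\xi)}\Bigr)^{1/2}N_1,\qquad
U_1=Y^*+b^\top W_Y-\varepsilon,\qquad U_j=w_j+\eta N_j\quad(j\ge2).
\]
Since $\var(\varepsilon)=\cov(\varepsilon,Y^*)=\eta^2$, the error $\varepsilon$ is uncorrelated with $(T,W_Y,U)$. So
\[
Y=\tau Z+U_1-b^\top W_Y+\varepsilon
\]
is the regression of $Y$ on $(Z,W_Z,W_Y,U)$, and the second violation measure of each strategy is zero. Given $W_Y$, the vector $U$ is equivalent to $Y^*-\varepsilon$ and independent noise. The first SOO and IV measures therefore tend to the stated values as $\eta\to0$.

Also $\mathcal W^{\perp U}\to\spn(w_1^{\perp\mathcal A},N_2,\dots,N_d)$. So $\nu$ tends to the multiple correlation of the line $\mathcal S\ominus\mathcal A$ with $\mathcal T^{\perp\mathcal A}$. This correlation is continuous in $\mathcal A$ and equals $\lambda$ at $\mathcal A=\spn(s_1,\dots,s_d)$. Let $\mathcal A$ approach that hyperplane and take a diagonal sequence.
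\end{proof}

\end{document}
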